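\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Seshadri constants of Jacobians and difference varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14H40}
\keywords{Seshadri constant, Jacobian, gonality, difference variety}

\begin{abstract}
In 1996, Lazarsfeld showed that the Jacobian of a $k$-sheeted cover of $\P^1$ of genus $g$ has Seshadri constant at most $kg/(g+k-1)$. We determine exactly when this bound is sharp: it is attained if and only if $g\geq (k-1)^2$, and in that case every simply branched cover attains it. The main step confines curves with a very singular point to difference varieties. It reduces the computation of the Seshadri constant to a nef threshold on the self-product of the curve. We obtain the same reduction for every curve that generates the Picard group of a surface and has self-intersection at least $9\sqrt g$.
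\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $C$ be a smooth projective curve of genus $g\geq 2$, and $(J,\theta)$ be its polarized Jacobian. For an integral curve $T\subseteq J$ through the origin, set
$$
e(T):=\frac{\theta\cdot T}{\mult_0T}.
$$
The \emph{Seshadri constant} of $(J,\theta)$, in the sense of Demailly \cite{D}, is $\eps(C):=\inf_T e(T)$. Lazarsfeld \cite{L1} proved that $\eps(C)\leq\sqrt g$, and that
\begin{equation}\label{eq-laz}
\eps(C)\leq\frac{kg}{g+k-1}
\end{equation}
whenever there is a morphism $\pi\colon C\to\P^1$ of degree $k$.

Lower bounds are harder, since they concern all curves in a $g$-dimensional variety. The exact value of $\eps(C)$ was found by Steffens \cite{S} in genus two, by Bauer--Szemberg \cite{BS} in genus three, and by Kong \cite{Kon} and Debarre \cite{De} in genus four and for hyperelliptic curves. These works show that (\ref{eq-laz}) is sharp for $k=2$ and for $(g,k)=(4,3)$. All the values obtained there are at most $2$.

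Our first theorem decides the sharpness of (\ref{eq-laz}) for every pair $(g,k)$. We call $\pi$ \emph{simply branched} if each fiber has at least $k-1$ distinct points.

\begin{theorem}\label{main1}
For integers $g,k\geq 2$, the following conditions are equivalent:
\begin{enumerate}
\item $g\geq (k-1)^2$.
\item Equality holds in $(\ref{eq-laz})$ for every simply branched cover $C\to\P^1$ of degree $k$ and genus $g$.
\item Equality holds in $(\ref{eq-laz})$ for some cover $C\to\P^1$ of degree $k$ and genus $g$.
\end{enumerate}
\end{theorem}

When $g>(k-1)^2$, we also show that exactly one curve in $J$ computes the Seshadri constant (see Theorem \ref{thm-unique}).

Theorem \ref{main1} comes from a comparison with an invariant of the surface $C\times C$. Let $\Delta$ be the diagonal, let $\delta\colon C\times C\to J$ be the map $(x,y)\mapsto\OO_C(x-y)$, and put
$$
\eta(C):=\max\{t\geq 0\mid \delta^*\theta-t\Delta\text{ is nef}\}.
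$$
Finding $\eta(C)$ is a much studied problem on the nef cone of the symmetric square; see \cite{FM}, \cite{Kou}, \cite{Ro}. Both of Lazarsfeld's bounds follow from the inequality $\eps(C)\leq\eta(C)$. We prove the reverse inequality for two classes of curves.

\begin{theorem}\label{main2}
The equality $\eps(C)=\eta(C)$ holds in each of these cases:
\begin{enumerate}
\item $C$ is a simply branched cover of $\P^1$ of degree $k$, and $g\geq(k-1)^2$.
\item $C$ lies on a smooth projective surface $S$ with $\Pic(S)=\Z\cdot\OO_S(C)$, and $C^2\geq 9\sqrt g$.
\end{enumerate}
\end{theorem}

Case $(2)$ includes every smooth curve of genus $g\geq 23$ that generates the Picard group of a K3 surface. We do not prove the equality for arbitrary curves.

The key point is to locate the curves $T$ for which $e(T)$ is small. For an integer $a\geq 0$, consider the \emph{difference variety}
$$
V_a:=\{\OO_C(D-D')\mid D,D'\text{ effective of degree }a\}\subseteq J.
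$$

\begin{theorem}\label{main3}
Let $T\subseteq J$ be an integral curve through the origin. Then $T\subseteq V_{\lfloor e(T)\rfloor}$ in each of these cases:
\begin{enumerate}
\item $C$ is a simply branched cover of $\P^1$ of degree $k$, and $e(T)<(g+k-1)/k$.
\item $C$ lies on a smooth projective surface $S$ with $\Pic(S)=\Z\cdot\OO_S(C)$, and $e(T)<C^2/9$.
\end{enumerate}
\end{theorem}

The prototype is Welters' theorem on second order theta functions \cite{W}, which implies for $g\geq 5$ that a curve with $e(T)<2$ lies in $V_1$. This is the tool behind \cite{De} and \cite{Kon}. For Theorem \ref{main3} $(1)$, we apply Bogomolov's instability theorem on a product of two curves, in the manner of Reider \cite{Re}. For $(2)$, we work in a tilted category of sheaves, as in Bridgeland \cite{Br}. That argument is modeled on the positivity lemma of Bayer--Macr\`i \cite{BM} and on Bayer's treatment of Brill--Noether theory \cite{Ba}, but it needs only the classical Bogomolov inequality.

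\medskip

Section \ref{sec-prelim} fixes notation and collects known facts. We prove Theorem \ref{main3} in Section \ref{sec-loc}, and we deduce Theorems \ref{main1} and \ref{main2} from it in Section \ref{sec-sesh}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}\label{subsec-nota}
A \emph{parametrization} of an integral curve $T\subseteq J$ through the origin is a surjective morphism $\phi\colon B\to T$ from a smooth connected projective curve. Let $Z:=\phi^{-1}(0)$ be the scheme-theoretic preimage, and set
$$
d:=\deg\phi^*\theta,\qquad m:=\deg Z,\qquad\text{so that }e(T)=d/m.
$$
We denote by $\mathcal L$ the pullback to $C\times B$ of a Poincar\'e bundle normalized at a point of $C$. It is trivial on $C\times Z$. By \cite[Chapter VIII, \S 2]{ACGH},
\begin{equation}\label{eq-poincare}
c_1(\mathcal L)\in H^1(C)\otimes H^1(B)\quad\text{and}\quad c_1(\mathcal L)^2=-2d.
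\end{equation}
In particular, $\mathcal L$ has degree zero on the fibers of both projections.

For morphisms $f,f'\colon B\to C$, put $[f,f']:=\deg (f,f')^*\OO(\Delta)$. This is the intersection number of the two graphs. Suppose that $\phi=\sum_i\sigma_if_i$ with $\sigma_i=\pm1$ and $\sum_i\sigma_i=0$. Up to a pullback from $B$, the bundle $\mathcal L$ is then given by the signed sum of the graphs. Since $[f,f]=(2-2g)\deg f$, we obtain from (\ref{eq-poincare}) that
\begin{equation}\label{eq-degree}
d=(g-1)\sum_i\deg f_i-\sum_{i<j}\sigma_i\sigma_j[f_i,f_j].
\end{equation}

\subsection{The self-product}\label{subsec-prod}
Let $F_1,F_2$ be the fiber classes on $C\times C$. By (\ref{eq-degree}),
$$
N_t:=\delta^*\theta-t\Delta\equiv(g-1)(F_1+F_2)-(t-1)\Delta.
$$
Given $\pi\colon C\to\P^1$ of degree $k$, write $C\times_{\P^1}C=\Delta+\Gamma$. Then
$$
\Gamma\equiv k(F_1+F_2)-\Delta\quad\text{and}\quad r:=\Gamma\cdot\Delta=2g+2k-2.
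$$
Assume that $\pi$ is simply branched. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Hence $\Gamma$ is irreducible. A computation in local coordinates shows that $\Gamma$ is smooth and that $R:=\Gamma\cap\Delta$ is reduced. The $r$ points of $R$ are the pairs $(x,x)$ with $x$ a ramification point. We write $p,q\colon\Gamma\to C$ for the two projections, each of degree $k-1$.

Parts $(1)$ and $(2)$ below are from \cite{L1}, and $(3)$ is Kouvidakis' argument \cite{Kou}.

\begin{lemma}\label{lem-eta}
With the above notation:
\begin{enumerate}
\item $\eps(C)\leq\eta(C)\leq\sqrt g$.
\item If $C$ has a morphism $\pi$ of degree $k$ to $\P^1$, then $\eta(C)\leq kg/(g+k-1)<k$.
\item If $\pi$ is simply branched and $g\geq(k-1)^2$, then $\eta(C)=kg/(g+k-1)$. If moreover $g>(k-1)^2$, then $\Gamma$ is the only integral curve on which $N_{\eta(C)}$ has degree zero.
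\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta^{-1}(0)=\Delta$ scheme-theoretically, $\delta$ lifts to the blow-up of $J$ at the origin. Thus $N_{\eps(C)}$ is nef. Now $(1)$ and $(2)$ follow from
$$
N_t^2=(2g-2)(g-t^2)\quad\text{and}\quad N_t\cdot\Gamma=2kg-tr.
$$
For $t=kg/(g+k-1)$, we have $t>1$, $N_t\cdot\Gamma=0$, and
$$
\frac{1}{t-1}N_t\equiv\Gamma+\frac{g-(k-1)^2}{k-1}(F_1+F_2).
$$
This gives $(3)$, because $\Gamma$ is irreducible and $F_1+F_2$ is ample.
\end{proof}

\subsection{Bogomolov's theorems}
We use two results of Bogomolov \cite{Bo} on a smooth projective surface; see \cite[Theorem 3.4.1]{HL} and \cite[\S 4]{L2}.
\begin{enumerate}
\item[(B1)] A slope semistable torsion-free sheaf $E$ satisfies $2\rk(E)\ch_2(E)\leq c_1(E)^2$.
\item[(B2)] Let $\mathcal G$ be a vector bundle of rank two with $c_1(\mathcal G)^2>4c_2(\mathcal G)$. Then there is an invertible subsheaf $\mathcal M\subseteq\mathcal G$ such that $\zeta:=2c_1(\mathcal M)-c_1(\mathcal G)$ is positive on every ample class and $\zeta^2\geq c_1(\mathcal G)^2-4c_2(\mathcal G)$.
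\end{enumerate}

\subsection{A tilted category}\label{subsec-tilt}
Suppose that $C\subseteq S$ and $\Pic(S)=\Z\cdot\OO_S(C)$, so that $C$ is ample. Fix a real number $t$. For $E\in D^b(S)$ with $c_1(E)=cC$, define the additive functions
$$
\iota(E):=2c+\rk(E)\in\Z\quad\text{and}\quad P_t(E):=\ch_2(E)+\tfrac12C\cdot c_1(E)+t\rk(E).
$$
We regard sheaves on $C$ as sheaves on $S$. Then $P_t(V)=\deg V$ for a vector bundle $V$ on $C$, and $P_t(\OO_S(-C))=t$. For a slope semistable torsion-free sheaf $E$, (B1) reads
\begin{equation}\label{eq-bog}
\frac{P_t(E)}{\rk(E)}\leq t-\frac{C^2}{8}\left(1-\frac{\iota(E)^2}{\rk(E)^2}\right).
\end{equation}

Let $\mathcal T$ consist of the coherent sheaves all of whose nonzero torsion-free quotients have $\iota>0$. Let $\mathcal F$ consist of the torsion-free sheaves all of whose subsheaves have $\iota\leq0$. Harder--Narasimhan filtrations show that $(\mathcal T,\mathcal F)$ is a torsion pair. By \cite{HRS}, the complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology form an abelian category $\mathcal A$. Its short exact sequences are the exact triangles with all terms in $\mathcal A$. Note that $\mathcal A$ contains $\OO_S$, $\OO_S(-C)[1]$, and all torsion sheaves.

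\section{Singular curves via difference varieties}\label{sec-loc}

The goal of this section is Theorem \ref{main3}.

\subsection{Basic lemmas}
In the first two lemmas, $\pi$ is simply branched of degree $k$, and $\alpha\in J$. The line bundle $p^*\alpha\otimes q^*\alpha^{-1}$ on $\Gamma$ is canonically trivial on $R$. For a nonzero rational section $u$ of it, let $n(u)$ be the degree of the polar divisor, and $c(u)$ be the number of points of $R$ where $u$ does not take the value $1$. Put
$$
w(u):=n(u)+c(u).
$$

\begin{lemma}\label{lem-descent}
If $2w(u)<r$, then $u=p^*s/q^*s$ for a nonzero rational section $s$ of $\alpha$.
\end{lemma}

\begin{proof}
Write $n=n(u)$ and $c=c(u)$, so that $r-c>2n$. The product $u(x,y)u(y,x)$ is a rational function on $\Gamma$ with at most $2n$ poles. It equals $1$ at $r-c$ points of $R$. Therefore
\begin{equation}\label{eq-skew}
u(x,y)u(y,x)=1.
\end{equation}

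Assume that $k\geq3$. Let $\Gamma_3$ be the smooth projective model of the curve of ordered triples of distinct points in a fiber of $\pi$. It is connected, since the monodromy is $3$-transitive, and its projections to $\Gamma$ have degree $k-2$. Hence
$$
f(x,y,z):=u(x,y)u(y,z)u(z,x)
$$
is a rational function on $\Gamma_3$ with at most $3(k-2)n$ poles.

Consider the pairs $(x,z)$ such that $x$ is a ramification point with $u(x,x)=1$, and $z\neq x$ lies in the same fiber. There are $(k-2)(r-c)$ of them. For all but at most $n$ of them, $u$ is regular at both $(x,z)$ and $(z,x)$. For such a pair, (\ref{eq-skew}) shows that $f=1$ at the points of $\Gamma_3$ over $(x,x,z)$, $(x,z,x)$ and $(z,x,x)$. Thus $f=1$ at no fewer than
$$
3\big((k-2)(r-c)-n\big)>3(2k-5)n\geq 3(k-2)n
$$
points, and so $f=1$ identically.

For any $k\geq2$, we now extend $u$ by the constant $1$ on the component $\Delta$ of $C\times_{\P^1}C$. We have shown that $u(x,y)u(y,z)=u(x,z)$ for all $x,y,z$ in a general fiber. Choose a rational section $s_0$ of $\alpha$ that is regular on one such fiber and nonzero at exactly one of its points. The trace
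$$
s(x):=\sum_{\pi(z)=\pi(x)}u(x,z)s_0(z)
$$
is a nonzero rational section of $\alpha$, and $u(x,y)s(y)=s(x)$.
\end{proof}

\begin{lemma}\label{lem-layers}
If $u=p^*s/q^*s$ for a nonzero rational section $s$ of $\alpha$, then $\alpha\in V_a$ for some integer $a\leq w(u)/k$.
\end{lemma}

\begin{proof}
For $z\in\P^1$, write $\pi^*z=x_{z,1}+\cdots+x_{z,k}$, with $x_{z,1}=x_{z,2}$ when $z$ is a branch point. Write
$$
\operatorname{div}(s)=\sum_z\sum_i\lambda_{z,i}\,x_{z,i}\quad\text{with }\lambda_{z,i}\in\Z,
$$
where $|\lambda_{z,1}-\lambda_{z,2}|\leq1$ when $z$ is a branch point. We claim that
\begin{equation}\label{eq-weight}
w(u)=\sum_z\sum_{i<j}|\lambda_{z,i}-\lambda_{z,j}|.
\end{equation}
Fix $z$, and drop it from the notation. The orders of $u$ at $(x,y)$ and $(y,x)$ are opposite. If $x_i,x_j$ are unramified, the order at $(x_i,x_j)$ is $\lambda_i-\lambda_j$. If $z$ is a branch point and $j\geq3$, the order at $(x_1,x_j)$ is $\lambda_1+\lambda_2-2\lambda_j$. Its absolute value is $|\lambda_1-\lambda_j|+|\lambda_2-\lambda_j|$, because no integer lies strictly between $\lambda_1$ and $\lambda_2$. Finally, in a local coordinate $\tau$ at $x_1$ with $\pi=\tau^2$, we have $u=s(\tau)/s(-\tau)$. So $u(x_1,x_1)=(-1)^{\lambda_1+\lambda_2}$, and this point contributes $|\lambda_1-\lambda_2|$ to $c(u)$. This proves (\ref{eq-weight}).

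For each $z$ and each integer $l$ with $\min_i\lambda_{z,i}<l\leq\max_i\lambda_{z,i}$, form the divisor $\sum_{\lambda_{z,i}\geq l}x_{z,i}$. List these divisors as $S_1,\dots,S_M$, where $S_\nu\leq\pi^*z_\nu$ and the degrees satisfy
$$
k>s_1\geq\cdots\geq s_M>0.
$$
Two indices $i,j$ over $z$ are separated by exactly $|\lambda_{z,i}-\lambda_{z,j}|$ values of $l$. Hence (\ref{eq-weight}) becomes $w(u)=\sum_\nu s_\nu(k-s_\nu)$.

The divisor $\operatorname{div}(s)-\sum_\nu S_\nu$ is the pullback of a divisor on $\P^1$, of degree $-h$, say. If $M=0$, then $\alpha$ is trivial. Otherwise $\sum_\nu s_\nu=hk$ gives $0<h<M$. Put
$$
D:=\sum_{\nu>h}S_\nu\quad\text{and}\quad D':=\sum_{\nu\leq h}(\pi^*z_\nu-S_\nu).
$$
These divisors are effective and $\alpha\simeq\OO_C(D-D')$, so they have the same degree $a$. Moreover,
$$
w(u)\geq s_h\sum_{\nu\leq h}(k-s_\nu)+(k-s_h)\sum_{\nu>h}s_\nu=s_ha+(k-s_h)a=ka.
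$$
This is the required bound.
\end{proof}

The third lemma concerns the setting of Subsection \ref{subsec-tilt}.

\begin{lemma}\label{lem-sub}
Let $t<C^2/9$ and $\alpha\in J$. If $\alpha$ has a subobject $G$ in $\mathcal A$ with $P_t(G)>0$, then $\alpha\in V_a$ for some integer $a<t$.
\end{lemma}

\begin{proof}
The long exact sequence of cohomology sheaves shows that $G$ is a sheaf in $\mathcal T$, and that the kernel $F$ of the sheaf map $G\to\alpha$ lies in $\mathcal F$. Since $G\neq0$ and $\mathcal T\cap\mathcal F=0$, the image is a nonzero subsheaf of $\alpha$. Hence
$$
\iota(G)=\iota(F)+2\quad\text{and}\quad P_t(F)\geq P_t(G)>0.
$$
In particular, $\rk(G)=\rk(F)>0$. If $\iota(F)=0$, then $F$ is semistable, and (\ref{eq-bog}) gives $P_t(F)<0$. So $\iota(F)\leq-1$ and $\iota(G)\leq1$.

Let $G_0$ be the torsion subsheaf of $G$. We have $\iota(G_0)\geq0$, and each Harder--Narasimhan factor of $G/G_0$ has $\iota\geq1$. Therefore $G/G_0$ is semistable, $\iota(G)=1$, and $G_0$ has finite support. As $F$ is torsion-free, $G_0$ embeds in $\alpha$, so $G_0=0$.

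Since $\iota(G)=1$, the rank of $G$ is odd. If it were at least $3$, then (\ref{eq-bog}) would give $t>C^2/9$. Thus $\rk(G)=1$ and $c_1(G)=0$, that is, $G$ is the ideal sheaf of a finite subscheme $W\subseteq S$. Its length is $t-P_t(G)<t$. The nonzero map $G\to\alpha$ factors through the torsion-free quotient $\OO_C(-D')$ of $G\otimes\OO_C$, where $D'=W\cap C$. So $\alpha(D')$ has a nonzero section, and $\alpha\in V_{\deg D'}$.
\end{proof}

\subsection{The case when $C$ is a cover of $\P^1$}

\begin{proof}[Proof of Theorem \ref{main3} (1)]
Take a parametrization $\phi\colon B\to T$. On the surface $\Gamma\times B$, set
$$
\mathcal P:=(p\times 1)^*\mathcal L\otimes(q\times 1)^*\mathcal L^{-1}\quad\text{and}\quad Y:=R\times B+\Gamma\times Z.
$$
The bundle $\mathcal P$ is canonically trivial on $R\times B$. A trivialization of $\mathcal L$ on $C\times Z$ trivializes $\mathcal P$ on $\Gamma\times Z$. The two trivializations agree on the scheme $R\times Z$, so they glue to an isomorphism $\mathcal P|_Y\simeq\OO_Y$. Define
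$$
\mathcal G:=\ker\big(\mathcal P\oplus\OO\longrightarrow\OO_Y\big),\qquad (s_1,s_2)\longmapsto s_1|_Y-s_2|_Y.
$$
This sheaf is an extension of $\mathcal P$ by $\OO(-Y)$. As $c_1(\mathcal P)\cdot Y=0$, it is a vector bundle with $c_1(\mathcal G)=c_1(\mathcal P)-Y$ and $c_2(\mathcal G)=0$.

On $H^1(C)$, we have $p_*p^*=q_*q^*=k-1$ and $p_*q^*=\pi^*\pi_*-1=-1$. By (\ref{eq-poincare}), it follows that $c_1(\mathcal P)^2=2k\,c_1(\mathcal L)^2=-4kd$. Since $Y^2=2rm$, we get
$$
c_1(\mathcal G)^2-4c_2(\mathcal G)=2rm-4kd.
$$
This number is positive, because $d/m=e(T)<r/2k$.

Let $\mathcal M$ and $\zeta$ be as in (B2). Let $-n$ and $-n'$ be the degrees of $\mathcal M$ on the fibers $\Gamma\times\{b\}$ and $\{y\}\times B$, respectively. We have $n'\geq0$, since $\mathcal M\subseteq\mathcal P\oplus\OO$. The degrees of $\zeta$ on these fibers are $r-2n$ and $m-2n'$. Both are positive, as $\zeta$ lies in the open positive cone. The Hodge index theorem yields
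$$
2rm-4kd\leq\zeta^2\leq2(r-2n)(m-2n')\leq2(r-2n)m.
$$
We conclude that
\begin{equation}\label{eq-n}
2n<r\quad\text{and}\quad n\leq k\,e(T).
\end{equation}

Now let $b\in B$ be general, and put $\alpha:=\phi(b)$. Restricting $\mathcal M\to\mathcal P\oplus\OO$ to $\Gamma\times\{b\}$ gives sections $s_1,s_2$ of two line bundles of degree $n$. They agree on $R$, and they are not both zero. In fact neither is zero, since otherwise the other would have $r>n$ zeros. So $u:=s_1/s_2$ is a nonzero rational section of $p^*\alpha\otimes q^*\alpha^{-1}$.

Suppose that $s_2$ vanishes at exactly $c$ points of $R$. These are common zeros of $s_1$ and $s_2$, and $u=1$ at the other points of $R$. Thus $n(u)\leq n-c$ and $c(u)\leq c$, which gives $w(u)\leq n$. By (\ref{eq-n}) and Lemmas \ref{lem-descent} and \ref{lem-layers}, we obtain $\alpha\in V_{\lfloor e(T)\rfloor}$. This variety is closed, so it contains $T$.
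\end{proof}

\subsection{The case when $C$ lies on a surface}

\begin{proof}[Proof of Theorem \ref{main3} (2)]
Put $a:=\lfloor e(T)\rfloor$, and choose $t$ with
$$
e(T)<t<\min\{a+1,\ C^2/9\}.
$$
Take a parametrization $\phi\colon B\to T$, and a line bundle $N$ on $B$ of degree at least $2g(B)+m$. Then $V:=\mathrm{pr}_{C*}(\mathcal L\otimes\mathrm{pr}_B^*N)$ is a vector bundle on $C$. By Grothendieck--Riemann--Roch and (\ref{eq-poincare}), it has degree $-d$.

Restriction to $C\times Z$ gives a surjection $V\to\OO_C^{\oplus m}$. This is an epimorphism in $\mathcal A$, since its kernel is a torsion sheaf on $S$. The natural map $\OO_C\to\OO_S(-C)[1]$ is also an epimorphism in $\mathcal A$, with kernel $\OO_S$. Let $K$ be the kernel in $\mathcal A$ of the composite $V\to\OO_S(-C)[1]^{\oplus m}$. Then
$$
P_t(K)=-d+tm>0.
$$

Suppose that $T\not\subseteq V_a$. Pick distinct points $b_1,\dots,b_l\in B$, with $l>\deg N$, such that $\alpha_j:=\phi(b_j)\notin V_a$ for all $j$. Evaluation at these points embeds $V$ in $\bigoplus_j\alpha_j$. The cokernel is a torsion sheaf on $S$, so $K\subseteq\bigoplus_j\alpha_j$ in $\mathcal A$. Intersecting $K$ with the partial sums gives a filtration whose graded pieces are subobjects $G_j\subseteq\alpha_j$. Since $\sum_jP_t(G_j)=P_t(K)$, some $P_t(G_j)$ is positive. Lemma \ref{lem-sub} then shows that $\alpha_j\in V_a$, contrary to our choice.
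\end{proof}

\section{Seshadri constants}\label{sec-sesh}

It remains to bound $e(T)$ for curves inside difference varieties. The following proposition holds for every curve $C$, and its range $a\leq\eta(C)$ is exactly the one supplied by Theorem \ref{main3}.

\begin{proposition}\label{prop-diff}
Let $T\subseteq V_a$ be an integral curve through the origin, where $a\leq\eta(C)$ and $\eta(C)>1$. Then $e(T)\geq\eta(C)$.
\end{proposition}

\begin{proof}
Write $\eta=\eta(C)$ and $\kappa:=(g-1)/(\eta-1)$. The nefness of $N_\eta$ says that
\begin{equation}\label{eq-pair}
[f,f']\leq\kappa(\deg f+\deg f')
\end{equation}
for all morphisms $f,f'$ from a smooth projective curve to $C$.

We may take $a\geq1$ to be minimal with $T\subseteq V_a$. Choose a parametrization of $T$ of the form
$$
\phi=p_1+\cdots+p_a-q_1-\cdots-q_a\quad\text{with }p_i,q_j\colon B\to C.
$$
By minimality, $p_i\neq q_j$ for all $i,j$. Set
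$$
X:=\sum_i(\deg p_i+\deg q_i),\quad I:=\sum_{i,j}[p_i,q_j],\quad I':=\sum_{i<j}\big([p_i,p_j]+[q_i,q_j]\big).
$$

We first show that $I\geq am$. By Lemma \ref{lem-eta} $(2)$, the gonality of $C$ exceeds $a$, so the Abel map $\operatorname{Sym}^aC\to\Pic^a(C)$ is a closed embedding. Therefore the relative divisors $\sum_ip_i$ and $\sum_jq_j$ coincide over the scheme $Z$. In particular, each section $p_i|_Z$ factors through $\sum_jq_j$. This means that the effective divisor $\sum_j(p_i,q_j)^*\Delta$ contains $Z$. Summing over $i$ gives $I\geq am$.

Next, (\ref{eq-pair}) gives $I\leq a\kappa X$ and $I'\leq(a-1)\kappa X$. By (\ref{eq-degree}), we obtain
\begin{equation}\label{eq-chain}
d=(\eta-1)\kappa X+I-I'\geq(\eta-a)\kappa X+I\geq\frac{\eta}{a}I\geq\eta m.
\end{equation}
Hence $e(T)=d/m\geq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem-eta} $(1)$, it is enough to exclude a curve $T$ with $e(T)<\eta(C)$. Such a curve has $e(T)<\sqrt g$. Observe that
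\begin{equation}\label{eq-threshold}
\sqrt g\leq\frac{g+k-1}{k}\iff k(\sqrt g-1)\leq g-1\iff(k-1)^2\leq g.
\end{equation}
So Theorem \ref{main3} applies in case $(1)$. It also applies in case $(2)$, where $\sqrt g\leq C^2/9$. Thus $T\subseteq V_a$ with $a=\lfloor e(T)\rfloor$. Since $V_0$ is a point, we have $1\leq a<\eta(C)$. Proposition \ref{prop-diff} now gives $e(T)\geq\eta(C)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
$(1)\Rightarrow(2)$: Combine Theorem \ref{main2} $(1)$ with Lemma \ref{lem-eta} $(3)$.

\noindent$(2)\Rightarrow(3)$: Simply branched covers of degree $k$ and genus $g$ exist by Riemann's existence theorem.

\noindent$(3)\Rightarrow(1)$: Lemma \ref{lem-eta} $(1)$ gives $kg/(g+k-1)\leq\sqrt g$. This is the first inequality in (\ref{eq-threshold}).
\end{proof}

The equality case of (\ref{eq-chain}) identifies the curves that compute the Seshadri constant.

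\begin{theorem}\label{thm-unique}
Let $\pi\colon C\to\P^1$ be simply branched of degree $k$, with $g>(k-1)^2$. Then $\delta(\Gamma)$ is the only integral curve $T\subseteq J$ through the origin with $e(T)=\eps(C)$.
\end{theorem}

\begin{proof}
Here $\eps(C)=\eta(C)=kg/(g+k-1)$ lies strictly between $k-1$ and $k$, and it is smaller than $(g+k-1)/k$. Since $N_{\eta(C)}\cdot\Gamma=0$, we have $e(\delta(\Gamma))=\eps(C)$.

Conversely, let $e(T)=\eps(C)$. By Theorem \ref{main3} $(1)$, the minimal $a$ with $T\subseteq V_a$ satisfies $a\leq k-1<\eta(C)$. All inequalities in (\ref{eq-chain}) are then equalities, so (\ref{eq-pair}) is an equality for any two of the $2a$ maps $p_i,q_j$. One of these maps is nonconstant. Pairing it with the others and using Lemma \ref{lem-eta} $(3)$, we see that all of them are nonconstant. By the same lemma, every pair maps $B$ onto $\Gamma$.

Thus, for general $b\in B$, the $2a$ points $p_i(b),q_j(b)$ are distinct and lie in one fiber of $\pi$. By specialization, the divisor $\sum_ip_i(b)+\sum_jq_j(b)$ is contained in a fiber for every $b$. For $b\in Z$, this divisor equals $2\sum_ip_i(b)$. Simple branching forces $a=1$, and hence $T=\delta(\Gamma)$.
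\end{proof}

\begin{example}
Let $C\subseteq\P^1\times\P^1$ be a smooth curve of bidegree $(k,l)$, where $l\geq k\geq2$ and $l\geq3$. Assume that its projection of degree $k$ is simply branched. Since $g=(k-1)(l-1)$, Theorem \ref{main1} gives
$$
\eps(C)=k-\frac kl.
$$
For $l=k$, this is the largest value $\sqrt g$ that a Jacobian can have.
\end{example}

\begin{remark}
Some hypothesis on the cover is needed in Theorem \ref{main1} $(2)$. A bielliptic curve has a morphism of degree $4$ to $\P^1$, but its Jacobian contains an elliptic curve of degree $2$. So $\eps(C)\leq2<4g/(g+3)$ when $g\geq9$.
\end{remark}

\end{document}
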